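# Oort groups and fixed points on the open disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinburg, Guralnick and Harbater proved that a cyclic-by-$p$ group, all of whose faithful actions on curves in characteristic $p$ lift to characteristic $0$, is cyclic, dihedral of order $2p^n$, or (for $p=2$) $A_4$. We give a short proof of this theorem and of its local analog. For each group we construct one mildly ramified action on $k[[t]]$, and we read the structure of the group from the fixed points of a lift.

## §1. Introduction.

Let $k$ be an algebraically closed field of characteristic $p>0$. A finite group $G$ is an *Oort group* for $k$ if each connected smooth projective $k$-curve with a faithful $G$-action is, equivariantly, the closed fibre of a smooth projective curve with $G$-action over some complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$. It is *cyclic-by-$p$* if $G=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Our subject is the following theorem of Chinburg, Guralnick and Harbater [CGH1, Cor. 3.4, Thm. 4.5].

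**Theorem 1.1.** *A cyclic-by-$p$ Oort group for $k$ is cyclic, or dihedral of order $2p^n$ for some $n$, or isomorphic to $A_4$ with $p=2$.*

The converse is the other half of their Strong Oort Conjecture. For cyclic groups it is Oort's original conjecture, proved by Obus and Wewers [OW] and Pop [Po]. A recent preprint of Hayashi [Ha] announces the full converse for odd $p$. We use none of these results.

The proof in [CGH1] reduces by induction to twelve types of quotient group, five for odd $p$ and seven for $p=2$. These, along with $Q_8$ and $\mathrm{SL}(2,3)$, are excluded by constructing covers and computing genera. The passage to quotients and subgroups relies on formal patching and on embedding theorems of Harbater and Pop. The same paper treats the local problem, for actions on $k[[t]]$, where the semidihedral and generalized quaternion groups of order at least $16$ were left open. The former were later excluded in [CGH2], and the latter by Brewis and Wewers [BW] using Hurwitz trees. Together these three papers give:

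**Theorem 1.2.** *The conclusion of Theorem 1.1 holds for every local Oort group for $k$.*

We prove Theorem 1.2 directly and deduce Theorem 1.1 from it, using only textbook results. The proof has no list of minimal counterexamples and no genus computation, and it needs neither patching nor Hurwitz trees.

A lift of a local action makes $G$ act on the open unit disc with cyclic stabilizers. In §2 we choose the local action so that each element $g$ of $P$ outside a certain proper normal subgroup has exactly two fixed points. A count then shows that $g$ generates a subgroup of index at most $2$ in the abelianization of $P$. For odd $p$ the theorem follows at once (§3). For $p=2$ we also use the distances between the fixed points (§4).

Several of the ideas come from earlier work. The description of fixed points in Lemma 2.2 is that of Green and Matignon [GM, §II.1], and using their number to obstruct lifting is due to Bertin [Be]. The constraint on centralizers in the proof of Proposition 2.4(a) appears in the definition of Green–Matignon groups in [CGH2]. Our test action has as a quotient an action by affine maps of the line; such actions are used in [CGH1], and their lifts are studied in [CM]. For quaternion groups our action is of the kind considered in [BW], and the estimate in Proposition 4.2 is an elementary counterpart of the density argument there. What is new is the uniform choice of action, the count that replaces the case analysis, and a single estimate covering all the remaining $2$-groups.

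*Notation and terminology:* For a cyclic-by-$p$ group $G=P\rtimes C$, we write $P'$ for the derived subgroup of $P$ and $\Phi$ for its Frattini subgroup, and we set $V=P/\Phi$. Thus $\Phi$ is generated by $P'$ and the $p$-th powers, and no proper subgroup of $P$ maps onto $V$. The Klein four group counts as dihedral.

A *local action* of $G$ is a faithful action on the $k$-algebra $k[[t]]$. A *lift* of it is an action on the $R$-algebra $R[[T]]$, with $R$ as above, that reduces to the given one. A cyclic-by-$p$ group is a *local Oort group* if each of its local actions has a lift. For a local action and $g\ne1$, put $i(g)=\mathrm{ord}_t(g(t)-t)$. We use two standard facts.

**(A)** [Se1, IV, §1, Prop. 3, and §2] One has $i(g)=1$ for $g\notin P$, and $i(g)\ge2$ for $1\ne g\in P$. If $N$ is normal in $P$ and $g\in P\setminus N$, then $i(gN)$, computed for the action of $P/N$ on $k[[t]]^N$, is the average of $i$ over the coset $gN$.

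**(B)** [Se2, II, §2.2, Prop. 3; I, §3.4, Prop. 16] The absolute Galois group $\Gamma$ of a field of characteristic $p$ has $p$-cohomological dimension at most $1$. Hence, if $N$ is a normal $p$-subgroup of a finite group $G$, every continuous homomorphism $\Gamma\to G/N$ lifts to a continuous homomorphism $\Gamma\to G$.

## §2. Local actions and their lifts.

We first pass from curves to power series. The second assertion below is part of [CGH1, Thm. 2.4]. We obtain it from the classical construction of polynomials with symmetric Galois group. (Theorem 1.1 needs only the case $H=G$, which also follows from the Katz–Gabber theorem [Ka, Thm. 1.4.1].)

**Lemma 2.1.** *Let $H$ be a subgroup of a finite group $G$. Every local action of $H$ is the action on the complete local ring at an $H$-fixed point $\eta$ of some connected smooth projective $k$-curve $Y$ with faithful $G$-action. Hence every cyclic-by-$p$ subgroup of an Oort group is a local Oort group.*

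*Proof.* We may assume that $n=|G|>1$. Write $k((t))^H=k((x))$. Let $f_0\in k((x))[X]$ be the product of the minimal polynomials of $t+\alpha$, for $(G:H)$ distinct constants $\alpha\in k$. It has $n$ distinct roots, which generate $k((t))$ and are permuted freely by $H$.

For each $d\ge2$ in $\{2,n-1,n\}$, choose a new place of $k(x)/k$, other than $x=0$, with uniformizer $\pi$. Let $f_d$ be the product of the separable Eisenstein polynomial $X^d+\pi X+\pi$ and $n-d$ distinct monic linear factors. By weak approximation and Krasner's lemma, there is a monic $f\in k(x)[X]$ of degree $n$ whose roots, over the completion at $x=0$ and at each chosen place, form a Galois set isomorphic to that of $f_0$ or $f_d$ respectively. The Galois group of $f$ is then doubly transitive and contains a transposition, so it is $S_n$.

Let $Y$ be the curve whose function field is the splitting field of $f$. At a point $\eta$ over $x=0$ the completion is $k((t))$, and the decomposition group is $H$, acting freely on the roots. Label the roots by the elements of $G$ so that $H$ acts by left translation. Then left translation by $G$ gives $H\subset G\subset S_n$, which proves the first assertion.

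If $G$ is an Oort group, its action on $Y$ lifts to a smooth $R$-curve $\mathcal Y$. The action of $H$ on $\widehat{\mathcal O}_{\mathcal Y,\eta}\cong R[[T]]$ then lifts the given local action. ∎

Suppose we are given a lift of a local action of $G$. Let $\bar K$ be an algebraic closure of the fraction field of $R$, with valuation $v$ normalized by $v(p)=1$. Then $G$ acts on the open disc
$$D=\{x\in\bar K: v(x)>0\}$$
by $gx=f_g(x)$, where $f_g=g^{-1}(T)\in R[[T]]$. We write $\mathrm{Fix}(g)$ for the set of fixed points of $g$ in $D$, and $G_s$, $P_s$ for the stabilizers of a point $s$.

**Lemma 2.2.** *a) For $s\in D$, the map $g\mapsto f_g'(s)$ embeds $G_s$ in $\bar K^\times$. In particular $G_s$ is cyclic.*

*b) Each $g\ne1$ has exactly $i(g)$ fixed points, and there is a unit $u\in R[[T]]$ with*
$$f_g(T)-T=u(T)\prod_{s\in \mathrm{Fix}(g)}(T-s).$$

*Proof.* a) The map is a homomorphism by the chain rule. If $g\neq1$ is in its kernel, then $f_g(s+U)=s+U+\alpha U^j+\cdots$ with $j\ge2$ and $\alpha\ne0$. The $e$-th iterate is $s+U+e\alpha U^j+\cdots$. In characteristic $0$ this contradicts the finiteness of the order of $g$.

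b) By Weierstrass preparation, $f_g(T)-T$ is a unit times a distinguished polynomial of degree $i(g^{-1})=i(g)$. The roots of this polynomial are the fixed points of $g$ in $D$. They are simple, since $f_g'(s)\ne1$ at each of them by (a). ∎

Next we construct the test action. Let $V=V_1\oplus\cdots\oplus V_r$ be the decomposition of the semisimple $\mathbb F_p[C]$-module $V$ into isotypic components.

**Lemma 2.3.** *Every cyclic-by-$p$ group $G$ has a local action. If $C$ acts faithfully on $V_1$, and $N$ is the kernel of $P\to V_1$, then the action can be chosen so that $i(g)=2$ for all $g\in P\setminus N$.*

*Proof.* Let $c$ generate $C$, and let $m=|C|$. Each $V_j$ is a vector space over the finite field generated by the action of $c$. So we may identify $V_j$ with a subfield $\mathbb F_{q_j}$ of $k$, on which $c$ acts as multiplication by an $m$-th root of unity $\zeta_j\in\mathbb F_{q_j}$. The $\zeta_j$ are distinct. Choose a primitive $m$-th root of unity $\zeta\in k$ and positive integers $e_j$ prime to $p$, necessarily distinct, with $\zeta_j=\zeta^{e_j}$. If $C$ acts faithfully on $V_1$, take $\zeta=\zeta_1$ and $e_1=1$.

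Let $E=k((1/y))$ and $M=E(z_1,\dots,z_r)$, where
$$z_j^{q_j}-z_j=y^{e_j}.$$
Then $\mathrm{Gal}(M/E)$ is a subgroup of $V$, with $(\beta_j)$ acting by $z_j\mapsto z_j+\beta_j$. Suppose it is a proper subgroup. Then it is killed by a non-zero linear form $\sum_j \mathrm{Tr}_j(\alpha_j\beta_j)$, where $\alpha_j\in\mathbb F_{q_j}$ and $\mathrm{Tr}_j(X)=X+X^p+\cdots+X^{q_j/p}$. So $w=\sum_j\mathrm{Tr}_j(\alpha_jz_j)$ lies in $E$. But $w^p-w=\sum_j\alpha_jy^{e_j}$ has a pole of order prime to $p$, which is impossible. Thus $\mathrm{Gal}(M/E)=V$.

The automorphism $y\mapsto\zeta^{-1}y$, $z_j\mapsto\zeta_j^{-1}z_j$ of $M$ has order $m$, and it conjugates $(\beta_j)$ to $(\zeta_j\beta_j)$. Hence $M$ is Galois over $F=k((1/y^m))$ with group $V\rtimes C=G/\Phi$. By (B), the resulting map from the absolute Galois group of $F$ onto $G/\Phi$ lifts to $G$. The image of the lift meets $P$ in a subgroup that maps onto $V$, so the lift is surjective. We obtain a $G$-Galois extension $k((t))$ of $F$ containing $M$, and hence a local action of $G$.

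When $e_1=1$, the field $k((t))^N=E(z_1)$ has uniformizer $1/z_1$. An element $g\in P\setminus N$ sends it to $1/(z_1+\beta)=1/z_1-\beta/z_1^2+\cdots$ with $\beta\ne0$. By (A), the average of $i$ over $gN$ is $2$, while each term is at least $2$. So $i(g)=2$. ∎

The following proposition is the main step.

**Proposition 2.4.** *Let $G=P\rtimes C$ be a non-cyclic local Oort group. Then there are a normal subgroup $N$ of $G$, with $\Phi\subset N\subset P$, and a lift of a local action of $G$, such that:*

*a) $C$ acts faithfully on $P/N$, and $(P:N)>2$;*

*b) each $g\in P\setminus N$ has exactly two fixed points in $D$;*

*c) each $g\in P\setminus N$ satisfies $(P:\langle g\rangle P')\le2$.*

*Proof.* a) We show that $C$ acts faithfully on some isotypic component $V_1$ of order greater than $2$, and we let $N$ be the kernel of $P\to V_1$. If $C=1$, then $V_1=V$ will do, since $P=G$ is not cyclic.

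Suppose $C\ne1$, and lift any local action of $G$; one exists by Lemma 2.3. By (A) and Lemma 2.2, each $c\ne1$ in $C$ has a unique fixed point. This point $s$ does not depend on $c$, because $C$ is cyclic. So the centralizer of $c$ in $P$ lies in $P_s$. Since $G_s$ is cyclic and contains $C$, we have $P_s\ne P$. Hence some component, say $V_1$, is not contained in the image of $P_s$ in $V$.

If an element $c\in C$ of prime order acted trivially on $V_1$, it would act by conjugation on each coset of $\Phi$ belonging to $V_1$. Such a coset has $p$-power cardinality, so it would contain an element commuting with $c$, and hence an element of $P_s$. This contradicts the choice of $V_1$. So $C$ acts faithfully on $V_1$, and in particular $|V_1|>2$.

b) Lift the action that Lemma 2.3 attaches to $V_1$, and apply Lemma 2.2(b).

c) Let $s\in\mathrm{Fix}(g)$. The cyclic $p$-group $P_s$ contains $g$, which is not a $p$-th power; so $P_s=\langle g\rangle$. We count the pairs $(h,x)\in gP'\times Ps$ with $hx=x$. Since $gP'\subset P\setminus N$, there are at most $2|P'|$ of them, by (b). Since $gP'$ is stable under conjugation by $P$, each $x\in Ps$ occurs in as many pairs as $s$ does, namely $|gP'\cap\langle g\rangle|=|P'\cap\langle g\rangle|$. Therefore
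$$(P:\langle g\rangle)\cdot|P'\cap\langle g\rangle|\le2|P'|,$$
which says that $|P|\le 2\,|\langle g\rangle P'|$. ∎

## §3. The case of odd characteristic.

**Theorem 3.1.** *If $p$ is odd, a local Oort group for $k$ is cyclic or dihedral of order $2p^n$.*

*Proof.* Let $G=P\rtimes C$ be a non-cyclic local Oort group. Apply Proposition 2.4, and take $g\in P\setminus N$. The index in (c) is odd, so it is $1$. Hence $\langle g\rangle$ maps onto $V$, and $P=\langle g\rangle$.

Since $P$ is normal, $G$ permutes the two fixed points of $g$. The stabilizer $G_s$ of one of them is cyclic, so it has index exactly $2$. It contains $P$, so $G_s\cap C$ centralizes $P$ and is trivial by (a). Thus $C$ has order $2$ and acts non-trivially on $P$. Inversion is the only automorphism of order $2$ of the cyclic $p$-group $P$, so $G$ is dihedral. ∎

With Lemma 2.1 this gives:

**Corollary 3.2.** *If $p$ is odd, each cyclic-by-$p$ subgroup of an Oort group for $k$ is cyclic or dihedral of order $2p^n$.*

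## §4. The case of characteristic two.

In this section $p=2$. We begin with a form of a classical result of Taussky [Ta], and include its proof.

**Lemma 4.1.** *Let $P$ be a $2$-group such that $P/P'$ is a Klein four group. Then $P$ has a cyclic subgroup $A$ of index $2$ such that $b^4=1$ for all $b\in P\setminus A$.*

*Proof.* This is clear if $|P|\le8$, since a non-abelian group of order $8$ has exponent $4$. Otherwise, let $Z\subset P'$ be a central subgroup of $P$ of order $2$. By induction, $P/Z$ has a cyclic subgroup $A/Z$ of index $2$. Then $A$ is abelian and $(A:P')=2$.

For $b\notin A$, the map $a\mapsto a^{-1}bab^{-1}$ is an endomorphism of $A$. Its image lies in $P'$ and is normal in $P$ with abelian quotient, so it equals $P'$. Its kernel therefore has order $2$, and so equals $Z$. Hence $b^2\in Z$, and $P'\cong A/Z$ is cyclic. If $A$ were not cyclic, we would have $A=\langle a\rangle\times Z$ with $a^2\ne1$, and $P'$ would contain the non-cyclic group $\langle a^2\rangle\times Z$. ∎

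Lemma 2.2(b) yields two identities for an element $g\ne1$ of $P$. Evaluating at $x\in D$ gives
$$v(gx-x)=\sum_{w\in\mathrm{Fix}(g)}v(x-w).\tag{1}$$
Differentiating at $s\in\mathrm{Fix}(g)$ gives
$$\sum_{w\in\mathrm{Fix}(g),\ w\ne s}v(s-w)=v(f_g'(s)-1)=\frac2e,\tag{2}$$
where $e$ is the order of $g$. The last equality holds because $f_g'(s)$ is a root of unity whose order is $e$, a power of $2$. All terms in these sums are positive.

**Proposition 4.2.** *Let $P$ be a $2$-group such that $P/P'$ is a Klein four group. Suppose that, in some lift of a local action of $P$, each element outside $P'$ has exactly two fixed points. Then $P$ is dihedral.*

*Proof.* Let $A=\langle a\rangle$ be as in Lemma 4.1, and let $n=|A|$. If all elements outside $A$ are involutions, then $P$ is dihedral. So suppose that some $b\notin A$ has order $4$, and let $z=b^2\in A$.

Neither $a$ nor $b$ lies in $P'$. Write $\mathrm{Fix}(a)=\{x,x'\}$ and $\mathrm{Fix}(b)=\{s,s'\}$. These sets are disjoint, since the non-cyclic group $P$ fixes no point. As $b$ normalizes $A$, it interchanges $x$ and $x'$. By (1) for $b$ and (2) for $a$,
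$$v(x-s)+v(x-s')=v(x'-x)=2/n,$$
and the same holds with $x$ and $x'$ exchanged. Adding the two equations, and exchanging $s$ and $s'$ if necessary, we get
$$\delta:=v(s-x)+v(s-x')\ge 2/n .$$
Every element of $A$ fixes $x$ and $x'$. So (1) gives $v(w-s)\ge\delta$ for each $w\ne s$ in the orbit $As$.

Since $b$ is not a square, the cyclic group $P_s$ is $\langle b\rangle$, and so $As$ has $n/2$ points. The involution $z$ fixes all of them, and it also fixes the two further points $x,x'$. Applying (2) to $z$ at $s$ gives
$$1=\sum_{w\in\mathrm{Fix}(z),\ w\ne s}v(s-w)\ \ge\ \Big(\frac n2-1\Big)\delta+\delta\ \ge\ 1 .$$
So equality holds throughout. That is, $\mathrm{Fix}(z)=As\cup\{x,x'\}$, and $v(s-w)=2/n$ for each $w\ne s$ in $As$.

Now $z$ fixes $s'$, so $s'\in As$. But $v(s-s')=1/2$, by (2) for $b$. Hence $n=4$ and $\mathrm{Fix}(z)=\{s,s',x,x'\}$. Then $P$ is the quaternion group of order $8$, and $(ab)^2=z$. A fixed point of $ab$ thus lies in $\mathrm{Fix}(z)$, so it is also fixed by $a$ or by $b$, and hence by all of $P$. This is a contradiction. ∎

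**Theorem 4.3.** *If $p=2$, a local Oort group for $k$ is cyclic, a dihedral $2$-group, or $A_4$.*

*Proof.* Let $G=P\rtimes C$ be a non-cyclic local Oort group, and apply Proposition 2.4. By (c), the elementary abelian group $V$ has order at most $4$. So by (a), $|V|=4$ and $N=\Phi$. Thus $P/P'$ is a direct product of two non-trivial cyclic groups, each generated by the image of an element outside $N$. By (c), each factor has index $2$. So $P/P'$ is a Klein four group and $N=P'$. By (b) and Proposition 4.2, $P$ is dihedral.

If $C\ne1$, then by (a) it is the subgroup of order $3$ in $\mathrm{Aut}(V)\cong S_3$. It therefore permutes the three maximal subgroups of $P$ transitively. A dihedral $2$-group of order at least $8$ has exactly one cyclic maximal subgroup. So $P$ is the Klein four group, and $G\cong A_4$. ∎

With Lemma 2.1 this gives:

**Corollary 4.4.** *If $p=2$, each cyclic-by-$2$ subgroup of an Oort group for $k$ is cyclic, a dihedral $2$-group, or $A_4$.*

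Theorems 3.1 and 4.3 together are Theorem 1.2. Corollaries 3.2 and 4.4, applied to a cyclic-by-$p$ Oort group as a subgroup of itself, give Theorem 1.1.
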